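\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^{N-1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A direct existence proof in the least gradient problem]{A direct proof of existence in the least gradient problem for general boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of G\'orny's theorem that the least gradient problem on a strictly convex domain has a solution whenever the boundary datum is integrable and continuous almost everywhere. We truncate a minimising sequence on small caps along the boundary and pass to the limit. The proof uses only basic properties of $BV$ functions and works for every norm in every dimension. It also gives the corresponding theorems under the barrier condition and on unbounded domains.
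\end{abstract}

\maketitle

\section{Introduction}

Given a bounded Lipschitz domain $\Omega\subset\R^N$ and $f\in L^1(\partial\Omega)$, the least gradient problem asks for a function which attains
\begin{equation}\label{LGP}\tag{LGP}
\min\Big\{\int_\Omega |Du| :\ u\in BV(\Omega),\ Tu=f\Big\},
\end{equation}
where $T$ is the trace operator. In the anisotropic version, the gradient is measured in a norm $\phi$, which may depend on the point:
\begin{equation}\label{ALGP}\tag{ALGP}
\min\Big\{\int_\Omega |Du|_\phi :\ u\in BV(\Omega),\ Tu=f\Big\}.
\end{equation}
We refer to \cite{GM} for background. The obstacle to existence is that the $L^1$ limit of a minimising sequence may have the wrong trace.

On strictly convex domains, Sternberg, Williams and Ziemer \cite{SWZ} solved \eqref{LGP} for continuous $f$, while Spradlin and Tamasan \cite{ST} found a bounded $f$ on the circle for which there is no solution. G\'orny \cite[Theorem 3.1]{Gor} proved that continuity at $\Hs$-almost every point is enough. His theorem allows any norm with a strictly convex unit ball, provided that the strictly convex domain also satisfies the barrier condition of Jerrard, Moradifam and Nachman \cite{JMN}. (For results which assume $BV$ or fractional Sobolev regularity instead of continuity, see \cite{Mey}.) We know of two routes to existence for almost everywhere continuous data.

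(1) In \cite{Gor}, the datum is mollified and the existence theorem for continuous data is applied. The approximate solutions are controlled near the boundary through the minimality of their superlevel sets \cite{BGG}, or through a comparison principle. Their limit is of least gradient by Miranda's stability theorem \cite{Mir}. Kline \cite{Kli} extended this scheme to metric measure spaces.

(2) Moradifam \cite{Mor} had observed that the argument of \cite[Theorem 1.1]{JMN} adapts to such data under the barrier condition. One extends $f$ outside $\Omega$, keeping its continuity at boundary points, and solves a relaxed problem. One then proves that the superlevel sets of the solution minimise perimeter up to the boundary, and shows that a wrong boundary value would contradict the barrier condition. This is the shortest earlier argument known to us. To apply it to a given convex domain, one still has to verify the barrier condition.

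Both routes solve an auxiliary problem and then study its solutions. The purpose of this note is to show that the direct method can be applied to \eqref{ALGP} itself. Cut a small cap off $\Omega$ with a hyperplane, and suppose that $f$ takes values in an interval $I$ near this cap. Forcing a competitor to take values in $I$ on the cap keeps its trace and, by Jensen's inequality, does not increase its energy. These truncations do not undo one another. So we list countably many of them and apply the first $n$ to the $n$-th term of a minimising sequence. The limit obeys all the constraints, and therefore has trace $f$.

The whole proof consists of Lemmas \ref{lem:halfspace} and \ref{lem:truncation} and the four steps following Theorem \ref{thm:main}. It uses no existence result for continuous data, no approximation of $f$, no relaxed problem and no property of minimal sets. Since it needs no strict inequality, it applies to every norm, without the barrier condition. Existence for arbitrary norms was proved in the plane in \cite{GorN} and \cite[Proposition 3.8]{Gor}; we have not seen it stated for $N\geq3$. The remaining existence theorems of \cite{Gor}, for integrands depending on the point and for unbounded domains, follow from the same construction (Theorems \ref{thm:barrier} and \ref{thm:unbounded}).

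The ingredients are classical. Improving a minimising sequence by successive truncations goes back to Lebesgue's work on the Dirichlet principle \cite{Leb}. Supporting hyperplanes serve as barriers in the Hilbert--Haar method (see \cite{BF} for a recent use with a regularised minimising sequence), and the same caps appear in \cite{Gor}, where they are used to estimate exact solutions. Lemma \ref{lem:halfspace} is the version for functions of the well-known fact that intersecting with a halfspace does not increase perimeter, see \cite[Chapter 20]{Mag}. Our contribution is to perform all the truncations on one minimising sequence with fixed trace.

\section{Preliminaries}

In this section $\Omega\subset\R^N$ is a bounded open set with Lipschitz boundary and outer normal $\nu$. Every bounded open convex set is of this kind. An open convex set is \emph{strictly convex} if its boundary contains no line segment.

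\subsection{Anisotropic total variation}

A \emph{metric integrand} is a continuous function $\phi:\overline\Omega\times\R^N\to[0,\infty)$ such that each $\phi(x,\cdot)$ is a norm. Thus $\lambda|\xi|\le\phi(x,\xi)\le\Lambda|\xi|$ for some $\lambda,\Lambda>0$. When we say that $\phi$ is a norm, we mean that it does not depend on $x$. For an $\R^N$-valued measure $\mu$ we set $|\mu|_\phi=\phi(x,\frac{d\mu}{d|\mu|})\,|\mu|$. For $u\in BV(\Omega)$, let $\bar u$ be its extension by zero to $\R^N$, and write
$$\Phi(u)=\int_\Omega|Du|_\phi,\qquad \Phi_0(u)=\int_{\overline\Omega}|D\bar u|_\phi .$$
These are seminorms on $BV(\Omega)$, and we give them the value $+\infty$ on the rest of $L^1(\Omega)$. The definition of $\Phi$ agrees with the one by duality used in \cite{Gor}, see \cite{AB}. We rely on the following four standard facts.

\medskip
(F1) \emph{Traces} (\cite[Theorem 3.87]{AFP}, \cite{Gag}). The trace operator maps $BV(\Omega)$ onto $L^1(\partial\Omega)$. It is characterised by
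$$\lim_{r\to0}r^{-N}\int_{\Omega\cap B(y,r)}|u-Tu(y)|\,dx=0\qquad\text{for $\Hs$-a.e. }y\in\partial\Omega.$$
In particular, $T$ is linear, local and order preserving, and $T((u-b)_+)=(Tu-b)_+$ for $b\in\R$.

\medskip
(F2) \emph{Extension by zero} (\cite[Corollary 3.89]{AFP}). If $u\in BV(\Omega)$, then $\bar u\in BV(\R^N)$ and $D\bar u=Du|_\Omega-Tu\,\nu\,\Hs|_{\partial\Omega}$. Hence
\begin{equation}\label{eq:ext}
\Phi_0(u)=\Phi(u)+\int_{\partial\Omega}\phi(x,\nu)\,|Tu|\,d\Hs .
\end{equation}

\medskip
(F3) \emph{Compactness and lower semicontinuity} (\cite[Theorems 3.47, 3.23 and 2.38]{AFP}). We have $\|u\|_{BV(\Omega)}\le c\,\Phi_0(u)$ with $c$ independent of $u$. A bounded sequence in $BV(\Omega)$ has a subsequence converging in $L^1(\Omega)$ and a.e. to a function in $BV(\Omega)$. The functional $\Phi$ is lower semicontinuous along this subsequence. This remains true for any lower semicontinuous integrand $\phi\geq0$ which is convex and positively $1$-homogeneous in $\xi$.

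\medskip
(F4) \emph{Co-area formula} (\cite[Theorem 3.40]{AFP}, \cite[Remark 4.4]{AB}). For $u,w\in L^1(\Omega)$ with $w\ge0$,
$$\Phi(u)=\int_{-\infty}^{\infty}\Phi(\chi_{\{u>t\}})\,dt,\qquad \Phi_0(w)=\int_0^\infty\Phi_0(\chi_{\{w>t\}})\,dt.$$
Splitting the first integral at $t=b$ gives
\begin{equation}\label{eq:split}
\Phi(u)=\Phi(\min(u,b))+\Phi((u-b)_+).
\end{equation}

\subsection{Technical lemmas}

We first name the only property of a cap that we shall need.

\begin{definition}
A Borel set $C\subset\Omega$ is a \emph{cap} if
\begin{equation}\label{eq:cap}
\Phi_0(w\chi_{\Omega\setminus C})\le\Phi_0(w)\qquad\text{for every nonnegative }w\in BV(\Omega).
\end{equation}
In particular, $w\chi_{\Omega\setminus C}\in BV(\Omega)$ for such $w$.
\end{definition}

\begin{lemma}\label{lem:halfspace}
If $\phi$ is a norm and $H$ is a closed halfspace, then $\Omega\cap H$ is a cap.
\end{lemma}

\begin{proof}
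Let $0\le w\in BV(\Omega)$, and put $\mu=D\bar w$ and $\mu'=D(\bar w\chi_{\R^N\setminus H})$. By (F2), applied to a large half-ball in $\R^N\setminus H$, the distribution $\mu'$ is a measure, and its restriction to $H$ is a nonnegative measure times the constant inner normal of $H$. The measures $\mu$ and $\mu'$ agree outside $H$. Both are gradients of compactly supported functions, so $\mu(\R^N)=\mu'(\R^N)=0$. It follows that $\mu(H)=\mu'(H)$, and Jensen's inequality gives
$$|\mu'|_\phi(H)=\phi(\mu'(H))=\phi(\mu(H))\le|\mu|_\phi(H).$$
Adding the common contribution of $\R^N\setminus H$, we obtain \eqref{eq:cap}.
\end{proof}

For a nonempty closed interval $I\subset\R$, possibly unbounded, let $\pi_I:\R\to I$ be the nearest point projection. We define the \emph{truncation of $u$ to $I$ on $C$} by
$$K_{C,I}\,u=\begin{cases}\pi_I\circ u&\text{in }C,\\ u&\text{in }\Omega\setminus C.\end{cases}$$

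\begin{lemma}\label{lem:truncation}
Let $\phi$ be a metric integrand and $C$ a cap. Suppose that $u\in BV(\Omega)$ and $Tu\in I$ a.e. on $\partial\Omega\cap\overline C$. Then $v=K_{C,I}\,u$ belongs to $BV(\Omega)$, $Tv=Tu$ and $\Phi(v)\le\Phi(u)$.
\end{lemma}

\begin{proof}
We can truncate first from above and then from below, and a change of sign interchanges the two operations. So we may assume that $I=(-\infty,b]$. Put $w=(u-b)_+$ and $w'=w\chi_{\Omega\setminus C}$. Then
$$u=\min(u,b)+w,\qquad v=\min(u,b)+w'.$$
On $\partial\Omega\setminus\overline C$ we have $Tw'=Tw$ by locality. On $\partial\Omega\cap\overline C$ we have $0\le Tw'\le Tw=(Tu-b)_+=0$. Hence $Tw'=Tw$, and so $Tv=Tu$. By \eqref{eq:ext}, the boundary terms in \eqref{eq:cap} cancel, which leaves $\Phi(w')\le\Phi(w)$. Using \eqref{eq:split}, we conclude that
\[\Phi(v)\le\Phi(\min(u,b))+\Phi(w')\le\Phi(\min(u,b))+\Phi(w)=\Phi(u).\qedhere\]
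\end{proof}

\section{Results for discontinuous boundary data}

\subsection{Existence theorems}

The boundary datum $f$ is always a fixed real-valued representative, and continuity refers to this representative.

\begin{theorem}\label{thm:main}
Let $\phi$ be any norm on $\R^N$ and let $\Omega\subset\R^N$ be open, bounded and strictly convex. If $f\in L^1(\partial\Omega)$ is continuous at $\Hs$-almost every point, then Problem \eqref{ALGP} has a minimiser $u$. It can be chosen so that
\begin{equation}\label{eq:attain}
\lim_{\rho\to0}\ \esssup_{\Omega\cap B(y,\rho)}|u-f(y)|=0\qquad\text{at every continuity point $y$ of $f$.}
\end{equation}
\end{theorem}

\begin{proof}
1. \emph{Small caps.} The hypotheses on $\phi$ and on the shape of $\Omega$ are used only through the following property:
\begin{equation}\label{SC}\tag{C}
\begin{gathered}
\text{for all $x\in\partial\Omega$ and $r>0$ there are a cap $C$ and an open set $U\ni x$}\\
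\text{such that }\ \Omega\cap U\subset C\subset B(x,r).
\end{gathered}
\end{equation}
To verify it, take an affine function $\ell$ with $\ell(x)=0$ and $\ell>0$ in $\Omega$. By strict convexity, $\ell>0$ on $\overline\Omega\setminus\{x\}$. So for some $s>0$ we have $\ell>s$ on the compact set $\overline\Omega\setminus B(x,r)$. By Lemma \ref{lem:halfspace} we may take $C=\Omega\cap\{\ell\le s\}$ and $U=\{\ell<s\}$.

\smallskip
2. \emph{A list of truncations.} For each integer $m\geq1$, cover $\partial\Omega$ by finitely many of the sets $U$ given by \eqref{SC} with $r=1/m$. Arrange all the chosen quadruples $(x,r,C,U)$ in one sequence $(x_k,r_k,C_k,U_k)$. Let $I_k$ be the smallest closed interval containing $f(\partial\Omega\cap B(x_k,2r_k))$, and let $K_k=K_{C_k,I_k}$. Then $f\in I_k$ on $\partial\Omega\cap\overline{C_k}$. Moreover,
\begin{equation}\label{eq:compatible}
C_j\cap C_k\ne\emptyset\quad\Longrightarrow\quad\pi_{I_j}(I_k)\subset I_k .
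\end{equation}
Indeed, in this case $|x_j-x_k|<2\max(r_j,r_k)$, so one of the numbers $f(x_j)$, $f(x_k)$ belongs to $I_j\cap I_k$. For $t\in I_k$, the point $\pi_{I_j}(t)$ lies between $t$ and this number, and hence in $I_k$.

\smallskip
3. \emph{The direct method.} By (F1), there are functions with trace $f$. Let $(u_n)$ be a minimising sequence for \eqref{ALGP}, and set
$$v_n=K_nK_{n-1}\cdots K_1u_n .$$
By Lemma \ref{lem:truncation}, $Tv_n=f$ and $\Phi(v_n)\le\Phi(u_n)$. Furthermore,
\begin{equation}\label{eq:bounds}
v_n\in I_k\quad\text{in }C_k\qquad\text{for all }k\le n,
\end{equation}
because $K_k$ enforces this condition and, by \eqref{eq:compatible}, the later truncations preserve it. By \eqref{eq:ext} and (F3), a subsequence of $(v_n)$ converges a.e. to some $u\in BV(\Omega)$ with
$$\Phi(u)\le\inf\{\Phi(v):\ v\in BV(\Omega),\ Tv=f\}.$$
The intervals are closed, so $u\in I_k$ a.e. in $C_k$ for every $k$.

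\smallskip
4. \emph{The trace.} Let $y$ be a continuity point of $f$ and let $\delta>0$. Choose $m$ so that $|f-f(y)|\le\delta$ on $\partial\Omega\cap B(y,3/m)$, and then $k$ so that $r_k=1/m$ and $y\in U_k$. Since $y\in\overline{C_k}$, we have $B(x_k,2r_k)\subset B(y,3/m)$, and therefore $I_k\subset[f(y)-\delta,f(y)+\delta]$. Thus $|u-f(y)|\le\delta$ a.e. in $\Omega\cap U_k$, which proves \eqref{eq:attain}. By (F1), $Tu=f$ almost everywhere, so $u$ is a minimiser.
\end{proof}

\begin{remark}
In \cite{Gor}, a solution is a function with trace $f$ which minimises $\Phi$ under compactly supported perturbations. Such perturbations preserve the trace, so our minimiser is a solution in that sense. Hence Theorem \ref{thm:main} contains both Theorem 3.1 and Proposition 3.8 of \cite{Gor}.
\end{remark}

We now let $\phi$ depend on the point. For $E\subset\Omega$, write $P_\phi(E)=\Phi_0(\chi_E)$ for the $\phi$-perimeter of $E$ in $\R^N$. Convexity is replaced by the following condition from \cite{JMN}.

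\begin{definition}\label{def:barrier}
The set $\Omega$ satisfies the \emph{barrier condition} if the following holds for each $x\in\partial\Omega$ and all small $\varepsilon>0$: every minimiser $V$ of $P_\phi$ in the class $\{W:\ \Omega\setminus B(x,\varepsilon)\subset W\subset\Omega\}$ satisfies $\partial V\cap\partial\Omega\cap B(x,\varepsilon)=\emptyset$.
\end{definition}

Here $\partial V$ is the boundary of the set of points at which $V$ has density one, as in \cite{JMN}, or positive density, as in \cite{Gor}. Either convention may be used below.

The next result is \cite[Theorem 3.7]{Gor}, without the $C^2$ assumption on the boundary and the regularity hypothesis (H) on minimal sets made there. In this generality it is essentially the theorem stated in \cite{Mor}. The use of unions and intersections in the proof is borrowed from \cite[Sections 2 and 3]{JMN}.

\begin{theorem}\label{thm:barrier}
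Let $\phi$ be a metric integrand and let $\Omega$ be a bounded open set with Lipschitz boundary which satisfies the barrier condition. If $f\in L^1(\partial\Omega)$ is continuous at $\Hs$-almost every point, then Problem \eqref{ALGP} has a minimiser satisfying \eqref{eq:attain}.
\end{theorem}

\begin{proof}
It suffices to verify \eqref{SC}, since Steps 2--4 above then apply unchanged.

\smallskip
1. Fix $x\in\partial\Omega$, $r>0$ and a small $\varepsilon<r$. By (F3), $P_\phi$ has a minimiser $V$ in the class from Definition \ref{def:barrier}. (For the lower semicontinuity of $\Phi_0$, apply (F3) in a ball containing $\overline\Omega$, with $\phi$ extended by $\Lambda|\xi|$.) The barrier condition gives a ball $U\subset B(x,\varepsilon)$ centred at $x$ which misses $\partial V$. This ball is connected and contains points outside $\overline\Omega$, so $|U\cap V|=0$. After removing a null set from $V$, the set $C=\Omega\setminus V$ satisfies $\Omega\cap U\subset C\subset B(x,r)$.

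\smallskip
2. Let $E\subset\Omega$ have finite perimeter. By (F4),
$$P_\phi(E\cap V)+P_\phi(E\cup V)=\Phi_0(\chi_E+\chi_V)\le P_\phi(E)+P_\phi(V).$$
Since $E\cup V$ is a competitor for $V$, we get $P_\phi(E\cap V)\le P_\phi(E)$. Given $0\le w\in BV(\Omega)$, take $E=\{w>t\}$ and integrate over $t>0$. By (F4), $\Phi_0(w\chi_V)\le\Phi_0(w)$, so $C$ is a cap.
\end{proof}

\subsection{An example}

In the generality of Theorem \ref{thm:main}, a minimising sequence which is left unmodified can lose its trace. The example below rests on the familiar nonuniqueness of shortest curves for the $l_1$ norm; compare \cite{GorN}.

\begin{example}
Let $\Omega$ be the unit disc, let $\phi(\xi)=|\xi_1|+|\xi_2|$, and let $f$ be the characteristic function of the arc of $\partial\Omega$ in the first quadrant. If $Tu=f$, then
$$\Phi(u)\ge(1,1)\cdot Du(\Omega)=\int_{\partial\Omega}f\,(\nu_1+\nu_2)\,d\mathcal H^1=2.$$
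For $1\le p<2$, let $u_p$ be the characteristic function of $\{x\in\Omega:\ x_1,x_2>0,\ x_1^p+x_2^p>1\}$. It has trace $f$ and jumps along a monotone curve from $(0,1)$ to $(1,0)$, so $\Phi(u_p)=2$. Every $u_p$ is therefore a minimiser, yet $u_p\to0$ in $L^1(\Omega)$ as $p\to2$.
\end{example}

\section{Results for unbounded domains}

On an unbounded domain the total variation may be infinite, so minimality is understood locally, as in \cite{Mir,Gor}.

\begin{definition}
A function $u\in BV_{loc}(\Omega)$ is of \emph{$\phi$-least gradient} if $\int_S|Du|_\phi\le\int_S|D(u+g)|_\phi$ whenever $g\in BV(\Omega)$ has compact support $S\subset\Omega$.
\end{definition}

For the Euclidean norm, the following result gives Theorem 4.2 and Corollary 4.3 of \cite{Gor}. The only change in the construction is that we add large caps to the list. The limit is handled by the usual cut-off argument for the stability of minimisers.

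\begin{theorem}\label{thm:unbounded}
Let $\phi$ be any norm and let $\Omega\neq\R^N$ be open and strictly convex. If $f\in L^\infty_{loc}(\partial\Omega)$ is continuous at $\Hs$-almost every point, then there is a function $u\in BV_{loc}(\Omega)$ of $\phi$-least gradient which satisfies \eqref{eq:attain}.
\end{theorem}

\begin{proof}
1. We may assume that $f$ is bounded on bounded sets. Indeed, take a continuous $M$ with $|f|\le M$ a.e., and replace $f$ by $\max(-M,\min(f,M))$. At a continuity point of $f$, this affects neither the value nor the continuity.

\smallskip
2. Let $x$, $r$ and $\ell$ be as in Step 1 of the proof of Theorem \ref{thm:main}. For some $c>0$ we have $\ell(y)\ge c|y-x|$ on the compact set $\overline\Omega\cap\partial B(x,r)$. By convexity, the same bound holds on $\overline\Omega\setminus B(x,r)$. Hence the sets $\Omega\cap\{\ell\le s\}$ are bounded, and they lie in $B(x,r)$ for small $s>0$.

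Using these sets, we form a sequence $(x_k,r_k,C_k,U_k)$ as before, now with a countable cover of $\partial\Omega$ for each $m$. For one fixed $x\in\partial\Omega$ we also include the sets $\Omega\cap\{\ell\le j\}$, $j=1,2,\dots$, each with a radius $r$ so large that the set lies in $B(x,r)$. Define $I_k$ and $K_k$ as before. Then \eqref{eq:compatible} still holds, every $I_k$ is bounded, and every compact subset of $\Omega$ lies in some $C_k$.

\smallskip
3. Let $\Omega_n$ be the intersection of $\Omega$ with an open ball containing $\overline{C_1},\dots,\overline{C_n}$. Put $f_n=f$ on $\partial\Omega_n\cap\partial\Omega$ and $f_n=0$ on the rest of $\partial\Omega_n$. Choose $u_n\in BV(\Omega_n)$ with trace $f_n$ whose energy is within $1/n$ of the infimum for this trace, and let $v_n=K_n\cdots K_1u_n$.

For $k\le n$, the set $C_k$ is a cap in $\Omega_n$ by Lemma \ref{lem:halfspace}, and $\partial\Omega_n\cap\overline{C_k}\subset\partial\Omega$. By Lemma \ref{lem:truncation}, $v_n$ also has trace $f_n$ and energy within $1/n$ of the infimum. It satisfies \eqref{eq:bounds}. In particular, on each compact subset of $\Omega$, the functions $v_n$ are defined and uniformly bounded for large $n$.

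\smallskip
4. Let $v\in BV_{loc}(\Omega)$ and $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$. For large $n$, the function $\eta v+(1-\eta)v_n$ has trace $f_n$ on $\partial\Omega_n$. Comparing it with $v_n$ and using the product rule, we get
\begin{equation}\label{eq:cutoff}
\int\eta\,|Dv_n|_\phi\le\int\eta\,|Dv|_\phi+\int|v-v_n|\,\phi(\nabla\eta)\,dx+\frac1n .
\end{equation}
The choice $v=0$ shows that $(v_n)$ is locally bounded in $BV$. So a subsequence converges in $L^1_{loc}(\Omega)$ and a.e. to some $u\in BV_{loc}(\Omega)$.

Now let $g\in BV(\Omega)$ have compact support $S\subset\Omega$. Take $v=u+g$, and $\eta$ equal to $1$ near $S$. Since $v=u$ wherever $\nabla\eta\ne0$, the last two terms in \eqref{eq:cutoff} tend to zero. Lower semicontinuity gives $\int\eta\,|Du|_\phi\le\int\eta\,|D(u+g)|_\phi$. The contributions of $\Omega\setminus S$ to the two sides are equal and finite, so $u$ is of $\phi$-least gradient.

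\smallskip
5. By \eqref{eq:bounds}, $u\in I_k$ a.e. in $C_k$ for every $k$. Step 4 of the proof of Theorem \ref{thm:main} now gives \eqref{eq:attain}.
\end{proof}

\end{document}
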